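# Teleman's gluing theorem for Coulomb branches from one exact sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teleman proved that a Coulomb branch with massive polarised matter is the affinisation of two copies of the pure Coulomb branch, glued by an explicit translation. We give a short proof that treats homology, K-theory and both quantisations at once. The mass torus acts freely on the complement of the Braverman–Finkelberg–Nakajima space, and the quotient is paved by affine spaces. This reduces the theorem to Euclid's lemma for polynomials in one variable.

## 1. Introduction

Let $G$ be a connected complex reductive group and $V$ a finite-dimensional representation. Let $A_V$ be the Coulomb branch algebra of [BFN], with a mass parameter that scales $V$. It has a standard homomorphism $\varphi$ to the algebra $A_0$ for the zero representation. The main theorem of [T] says that $\varphi$ is injective and

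$$\varphi(A_V)=\{f\in A_0:\ \sigma f\in A_0\}.\tag{1}$$

Here $\sigma$ is translation by the Euler Lagrangian (Theorems 1 and 2 of [T]) or, after quantisation, conjugation by a Gamma class (Theorems 4 and 5).

**Known proofs.** Teleman [T, §6] uses a leading-term argument. He identifies $\sigma$ with cap product by the localised Euler class of an index bundle on $\mathrm{Bun}_G(\mathbb P^1)$, and deduces that it preserves the Schubert filtration. He then computes the associated graded of $A_V$ and the ring of surviving symbols, and compares them.

Gannon and Webster [GW] refine that proof and extend the theorem to "gluable" representations. Chan, Chan and Lam [CCL] obtain the theorem in the course of characterising $A_V$ by shift operators in quantum cohomology.

There are two related descriptions of $A_V$. Klyuev [Kl] describes the quantised algebra by residue and divisibility conditions, again by comparing leading terms. Webster [W] describes the commutative algebra by valuations, refining the codimension-one reconstruction of [BFN, Theorem 5.26].

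**What is new.** The new contribution is the proof of the hard inclusion $\supseteq$ in (1). The algebra $A_0$ is the homology of a vector bundle $L$, and $A_V$ is the homology of a closed subset $R\subset L$. We use the projectivised complement $P=(L\setminus R)/\mathbb C^\times$ and show that

$$A_0/\varphi(A_V)\ \text{ is the equivariant homology of }P.$$

Since $P$ is paved by affine spaces, this quotient is torsion-free over the equivariant parameters other than the mass. So, in deciding whether $f$ lies in $\varphi(A_V)$, we may ignore all denominators that do not involve the mass. What remains is divisibility of polynomials in the mass.

The proof needs no filtration of the algebras, no associated graded, no index bundle and no rank-one calculation. It never relates $\sigma$ to the Schubert stratification, and the quantised cases need no further argument. No result of [T] is assumed.

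The two push-forwards used for the easy inclusion, and the coprimality of the Euler factors, are Teleman's ideas. Condition (iii) below appears for the quantised algebra in [Kl]. Combining freeness with localisation is a classical technique [AB], used for Coulomb branches in [BFN, §5] and [T, §§4–5].

We prove Theorems 1, 2, 4 and 5 of [T] in full. The quantum cohomology interpretation (Theorem 3) and the appendix of [T] are separate results and are not treated here.

## 2. Standard facts

Let $\mathsf H$ denote equivariant Borel–Moore homology or equivariant topological Borel–Moore K-homology, with complex coefficients. Both are graded by parity. Write $e(E)$ for the Euler class of a vector bundle; in K-theory, $e(E)=\sum(-1)^i\Lambda^iE^*$.

We use the following general facts ([B, §1], [KL, §1], [CG, Ch. 5]).

- **(F1) Exactness.** A closed invariant subset $Z\subset Y$ gives a long exact sequence $\cdots\to\mathsf H(Z)\to\mathsf H(Y)\to\mathsf H(Y\setminus Z)\to\cdots$, whose connecting map is odd.
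- **(F2) Thom isomorphism.** For a vector bundle $E\to Y$, pull-back gives $\mathsf H(Y)\cong\mathsf H(E)$, compatibly with proper push-forward. Push-forward along a subbundle $E'\subset E$ becomes cap product with $e(E/E')$.
- **(F3) Free actions.** If $Y\to Y'$ is a $Q$-equivariant principal $\mathbb C^\times$-bundle, then $\mathsf H^{Q\times\mathbb C^\times}(Y)\cong\mathsf H^Q(Y')$. This preserves parity and is linear over $\mathsf H^Q(\mathrm{pt})$.
- **(F4) Splitting principle.** Restriction from a connected reductive group to a maximal torus is injective, and commutes with the maps above.
- **(F5) Pavings.** Call a variety with a torus action *paved* if it has a finite filtration by closed invariant subsets whose successive differences are linear representations. Its torus-equivariant $\mathsf H$ is even, and is free over the coefficient ring.
- **(F6) Localisation.** If a torus acts on a projective variety with finitely many fixed points, their classes form a basis of $\mathsf H$ after tensoring with the fraction field of the coefficient ring.

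We also use the Bruhat decomposition of $\mathrm{Gr}=G((t))/G[[t]]$ [PS, §8.6]. The fixed points of a maximal torus $T\subset G$ are the points $t^\eta$, for cocharacters $\eta$ of $T$. Their Iwahori orbits $C_\eta$ partition $\mathrm{Gr}$. For each $\eta$ there is a finite-dimensional unipotent subgroup $N_\eta\subset G[[t]]$, normalised by $T$ and by loop rotation, such that $u\mapsto ut^\eta$ is an isomorphism $N_\eta\to C_\eta$.

## 3. Statement

### The four cases

The mass torus $M=\mathbb C^\times$ scales $V$ and acts trivially on $\mathrm{Gr}$. We work equivariantly for $G_0\times M$, with $G_0$ given in the table. The letter $\nu$ runs over the weights of $V$, with multiplicity. We write $e_{\nu,k}$ for the Euler class of the line spanned by $t^kv$, where $v\in V$ has weight $\nu$.

| Theorem of [T] | $\mathsf H$ | $G_0$ | $e_{\nu,k}$ |
|---|---|---|---|
| 1 | homology | $G$ | $\mu+\nu$ |
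| 2 | K-theory | $\tilde G$ | $1-(mx^\nu)^{-1}$ |
| 4 | homology | $G\times\mathbb C^\times_{\rm rot}$ | $\mu+\nu+kh$ |
| 5 | K-theory | $G\times\mathbb C^\times_{\rm rot}$ | $1-(mx^\nu q^k)^{-1}$ |

Here $\mu,m$ are the parameters of $M$, and $h,q$ are those of loop rotation. The group $\tilde G$ is a connected finite cover, with $G=\tilde G/\pi$. Teleman takes $\pi$ to be the torsion subgroup of $\pi_1G$.

Let $T_0\subset G_0$ be the maximal torus over $T$. Let $S=\mathsf H^{T_0}(\mathrm{pt})$, and let $F$ be its fraction field. **Neither contains the mass.** The coefficient ring of $T_0\times M$ is $S[\mu]$. In K-theory, read $[m^{\pm1}]$ for $[\mu]$ throughout.

### The algebras

Let $X\subset\mathrm{Gr}$ be a closed finite union of $G[[t]]$-orbits. Choose $n$ such that $t^nV[[t]]\subset gV[[t]]\subset t^{-n}V[[t]]$ for all $[g]\in X$. Put $U=t^{-n}V[[t]]/t^nV[[t]]$.

The trivial bundle $X\times U$ has two subbundles $L$ and $L'$, with fibres

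$$L_{[g]}=gV[[t]]/t^nV[[t]],\qquad L'_{[g]}=V[[t]]/t^nV[[t]].$$

Their intersection $R=L\cap L'$ is the truncation of the space called $\mathcal R$ in [BFN] and $L_V$ in [T]. By definition,

$$A_V=\varinjlim_X\mathsf H^{G_0\times M}(R),\qquad A_0=\varinjlim_X\mathsf H^{G_0\times M}(X).$$

The choice of $n$ does not matter, by (F2). Pushing forward from $R$ to $L$ or to $L'$, and applying (F2), gives two maps

$$\varphi,\varphi':A_V\to A_0.$$

The map $\varphi$ is the standard homomorphism $\mathbf z^*$ of convolution algebras [BFN, Lemma 5.11]. Only its injectivity and its image are at issue, and the product plays no part in our proof.

(Multiplicativity is formal, and holds for the same reason in both theories. Write a point of $\mathcal R$ as $(g,v_l,v_r)$ with $v_l=gv_r$. Then $\varphi$ is Gysin pull-back to $v_r=0$. Convolution is Gysin pull-back to $v_r=v'_l$, followed by proper push-forward. These operations commute, and on $v'_r=0$ the equation $v_r=v'_l$ reads $v_r=0$.)

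### The twist

Let $z^\eta$ be the class of the point $t^\eta$. The variety $X$ is paved by its Bruhat cells, and $M$ acts trivially on it. So (F4)–(F6) give

$$\mathsf H^{G_0\times M}(X)\ \subset\ \mathsf H^{T_0\times M}(X)=\mathsf H^{T_0}(X)[\mu]\ \subset\ \bigoplus_{t^\eta\in X}F[\mu]\,z^\eta .\tag{2}$$

Thus each $f\in A_0$ is a finite sum $\sum f_\eta z^\eta$ whose coefficients are polynomial in the mass. Define

$$a_\eta=\prod_\nu\ \prod_{0\le k<\langle\nu,\eta\rangle}e_{\nu,k},\qquad b_\eta=\prod_\nu\ \prod_{\langle\nu,\eta\rangle\le k<0}e_{\nu,k},\qquad \sigma f=\sum_\eta\frac{a_\eta}{b_\eta}\,f_\eta z^\eta .$$

This $\sigma$ is Teleman's operation, written in the usual abelianised coordinates (2) [BFN, Remark 5.23]:

- In Theorems 1 and 2, $z^\eta$ is the character $\eta$ of the dual torus. Teleman's section ($\varepsilon_V$ or $\lambda_V$) is $\prod_\nu (e_{\nu,0})^\nu$. Translation by it multiplies $z^\eta$ by $\prod_\nu e_{\nu,0}^{\langle\nu,\eta\rangle}=a_\eta/b_\eta$.
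- In Theorems 4 and 5, $z^\eta$ is the shift operator $\nu\mapsto\nu+\langle\nu,\eta\rangle h$, or $x^\nu\mapsto q^{\langle\nu,\eta\rangle}x^\nu$. Teleman's Gamma class $\Gamma_V$ is $\prod_\nu\Gamma(\mu+\nu;h)$, or $\prod_\nu\Gamma_0(mx^\nu)$. The functional equations $\Gamma(w+h;h)=w\,\Gamma(w;h)$ and $\Gamma_0(qw)=(1-w^{-1})\Gamma_0(w)$ give $\Gamma_V^{-1}z^\eta\,\Gamma_V=(a_\eta/b_\eta)z^\eta$.

**Theorem.** *In all four cases $\varphi$ is injective, and for $f\in A_0$ the following are equivalent:*

(i) *$f\in\varphi(A_V)$;*

(ii) *$\sigma f\in A_0$;*

(iii) *$b_\eta$ divides $f_\eta$ in $F[\mu]$, for every $\eta$.*

## 4. Proof

The set $R$ contains the zero section of $L$. Hence $L\setminus R$ is a principal $M$-bundle over the open subset

$$P=(L\setminus R)/M\ \subset\ \mathbb P(L).$$

A subscript $\eta$ on $L$, $L'$, $R$ or $P$ denotes the fibre over $t^\eta$.

**Proposition.** *The $S$-module $\mathsf H^{T_0}(P)$ is free. For $Q=G_0$ and for $Q=T_0$ there is an exact sequence*

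$$0\to\mathsf H^{Q\times M}(R)\xrightarrow{\ \varphi\ }\mathsf H^{Q\times M}(X)\xrightarrow{\ \rho\ }\mathsf H^{Q}(P)\to0.\tag{3}$$

*Proof.* The group $G[[t]]$ acts on $R$ and $P$, compatibly with its action on $X$. So their parts over the cell $C_\eta$ are $N_\eta\times R_\eta$ and $N_\eta\times P_\eta$, equivariantly for the torus.

The exponential map identifies $N_\eta$ with a representation, and $R_\eta$ is a representation. Extend a weight basis of $R_\eta$ to a weight basis of $L_\eta$. In these coordinates,

$$P_\eta=\mathbb P^{\ell-1}\setminus\mathbb P^{r-1}=\mathbb A^{r}\sqcup\dots\sqcup\mathbb A^{\ell-1},\qquad r=\dim R_\eta,\quad \ell=\dim L_\eta .$$

Ordering the cells $C_\eta$ by dimension, we see that $R$ and $P$ are paved, as is $X$.

By (F5), $\mathsf H^{T_0}(P)$ is free. By (F5) and (F4), the three groups in (3) are even. By (F2) and (F3), they are the terms of the long exact sequence of $R\subset L$. Its connecting map is odd, hence zero. ∎

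*Proof of the Theorem.* Injectivity follows from (3).

The lattice $t^\eta V[[t]]$ is spanned by the vectors $t^kv$ with $v$ of weight $\nu$ and $k\ge\langle\nu,\eta\rangle$. Therefore

$$a_\eta=e(L'_\eta/R_\eta),\qquad b_\eta=e(L_\eta/R_\eta).\tag{4}$$

**(i) ⇒ (ii).** Let $y\in\mathsf H^{G_0\times M}(R)$, and put $f=\varphi(y)$ and $f'=\varphi'(y)$. Push $y$ forward to $X\times U$, once through $L$ and once through $L'$. By (F2),

$$e(U/L)\cap f=e(U/L')\cap f'.$$

Comparing coefficients of $z^\eta$ gives $e(U/L_\eta)f_\eta=e(U/L'_\eta)f'_\eta$. Divide by $e(U/R_\eta)$, which is a product of factors $e_{\nu,k}$ and so is nonzero. By (4) we get $f_\eta/b_\eta=f'_\eta/a_\eta$. Thus $\sigma f=f'\in A_0$.

**(ii) ⇒ (iii).** Up to a unit of $F[\mu]$, each $e_{\nu,k}$ is linear in the mass, and its root determines $\nu$. The factors of $a_\eta$ have $\langle\nu,\eta\rangle>0$, and those of $b_\eta$ have $\langle\nu,\eta\rangle<0$. So $a_\eta$ and $b_\eta$ are coprime in $F[\mu]$. If $\sigma f\in A_0$, then $b_\eta$ divides $a_\eta f_\eta$ by (2). Hence $b_\eta$ divides $f_\eta$.

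**(iii) ⇒ (i).** Choose $X$ with $f\in\mathsf H^{G_0\times M}(X)$. Clearing denominators, we find a nonzero $d\in S$ and elements $c_\eta\in S[\mu]$ with

$$d\,f=\sum_{t^\eta\in X} c_\eta\, b_\eta z^\eta\qquad\text{in }\mathsf H^{T_0\times M}(X).$$

By (4) and (F2), $b_\eta z^\eta$ is the image under $\varphi$ of the fundamental class $[R_\eta]$. So $d\,\rho(f)=0$ in $\mathsf H^{T_0}(P)$. This module is free over $S$, so $\rho(f)=0$ there. By (F4), $\rho(f)=0$ in $\mathsf H^{G_0}(P)$ as well. By (3), $f\in\varphi(A_V)$. ∎

### The geometric form

In the commutative cases, glue two copies of $\operatorname{Spec}A_0$ along dense open subsets by the translation. A regular function on the result is a pair $(f,f')\in A_0\times A_0$ with $f'=\sigma f$. We have shown that $(\varphi,\varphi')$ identifies $A_V$ with the ring of such pairs. So $\operatorname{Spec}A_V$ is the affinisation of the glued space. Both maps are linear over $\mathsf H^{G_0\times M}(\mathrm{pt})$, so the identification is over the massive Toda base.

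In Theorem 2 of [T], the spaces and the base are orbifold quotients by $\pi$. The central subgroup $\pi\subset\tilde G$ acts trivially on $X\times U$. The K-groups therefore decompose by characters of $\pi$, and this decomposition defines the action of $\pi$ on them. Push-forward and pull-back respect the decomposition, so $(\varphi,\varphi')$ is $\pi$-equivariant. Dividing by $\pi$ gives the relative affinisation stated there.

## 5. An example

Take $G=\mathrm{SL}_2$ and $V=\mathbb C^2$, with weights $\pm\xi$, in the setting of Theorem 1. Then $b_{\pm1}=\mu\mp\xi$ and $b_0=1$. Consider the element

$$w=\mu\,\frac{z-2+z^{-1}}{\xi^2}-\frac{z-z^{-1}}{\xi}\ \in A_0,$$

one of the generators in [T, §5]. Clearing the denominator gives

$$\xi^2w=(\mu-\xi)z-2\mu+(\mu+\xi)z^{-1}=\varphi\big([R_1]-2\mu[R_0]+[R_{-1}]\big).$$

The non-abelian difficulty is to cancel $\xi^2$, which vanishes on the root hyperplane. The Proposition allows this because $\xi^2$ does not involve the mass.
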